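\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Lag}{\mathcal L}
\newcommand{\R}{\mathbb R}

\title{Fast ADMM and fast Douglas--Rachford splitting beyond quadratic objectives via Hessian-driven damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the alternating direction method of multipliers with Nesterov's momentum, a constant penalty and no restart. Its $\mathcal O(1/k^2)$ rate was known only when one of the objective terms is quadratic. We prove this rate, and the convergence of the multipliers, for an explicit range of penalties as soon as either term is strongly convex. The convergence is linear under an additional smoothness assumption. We also remove the quadratic assumption from the accelerated Douglas--Rachford method. An example shows that strong convexity cannot be dropped, and that the step sizes are of the best possible order.
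\end{abstract}

\section{Introduction}
We are concerned with the linearly constrained problem
\begin{equation}\label{P}
\min\big\{\Phi(u)+\Psi(v)\ :\ Au+Bv=b\big\},
\end{equation}
where $\Phi$ and $\Psi$ are proper, convex and lower semicontinuous on real Hilbert spaces, and $A,B$ are bounded linear operators into a real Hilbert space $H$. The Lagrangian and the dual function are
$$\Lag(u,v,\lambda)=\Phi(u)+\Psi(v)-\langle\lambda,Au+Bv-b\rangle,\qquad D(\lambda)=\inf_{u,v}\Lag(u,v,\lambda).$$
We suppose that $\Lag$ has a saddle point $(u_*,v_*,\lambda_*)$. We put $D_*=\max D$ and denote by $S$ the set of maximizers of $D$. We also fix $m_1,m_2\ge0$ such that
$$\Phi-\tfrac{m_1}{2}\|A\,\cdot\|^2\qquad\hbox{and}\qquad\Psi-\tfrac{m_2}{2}\|B\,\cdot\|^2\qquad\hbox{are convex.}$$
The value $0$ is always allowed. If $\Phi$ is $\sigma$-strongly convex, one can take $m_1=\sigma/\|A\|^2$, and likewise for $\Psi$.

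Goldstein, O'Donoghue, Setzer and Baraniuk \cite{GOSB} added Nesterov's momentum \cite{Nesterov} to the alternating direction method of multipliers. Their {\it fast ADMM} starts from $(\hat v_1,\hat\lambda_1)=(v_0,\lambda_0)$, and iterates
\begin{equation}\label{FADMM}\tag{F-ADMM}
\left\{\begin{array}{rcl}
u_k&\in&\argmin_u\ \Phi(u)-\langle\hat\lambda_k,Au\rangle+\frac\tau2\|Au+B\hat v_k-b\|^2,\\[3pt]
v_k&\in&\argmin_v\ \Psi(v)-\langle\hat\lambda_k,Bv\rangle+\frac\tau2\|Au_k+Bv-b\|^2,\\[3pt]
\lambda_k&=&\hat\lambda_k-\tau(Au_k+Bv_k-b),\\[3pt]
\hat v_{k+1}&=&v_k+\beta_k(v_k-v_{k-1}),\\[3pt]
\hat\lambda_{k+1}&=&\lambda_k+\beta_k(\lambda_k-\lambda_{k-1}),
\end{array}\right.
\end{equation}
with a penalty $\tau>0$. We assume throughout that the subproblems have solutions. The usual momentum coefficients satisfy
\begin{equation}\label{tk}
\beta_k=\frac{t_k-1}{t_{k+1}},\qquad t_1=1,\qquad t_k\ge1,\qquad t_{k+1}^2-t_{k+1}\le t_k^2 .
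\end{equation}
Equality in the last condition gives the choice of \cite{GOSB}, for which $t_k\ge\frac{k+1}2$. The choice $\beta_k=\frac{k-1}{k+\alpha-1}$, with $\alpha\ge3$, corresponds to $t_k=\frac{k+\alpha-2}{\alpha-1}$.

In \cite{GOSB}, the rate $D_*-D(\lambda_k)\le\mathcal O(1/k^2)$ is proved when both terms are strongly convex, $\Psi$ is {\it quadratic}, and $\tau^3\le m_1m_2^2$. Other problems are handled by a restart rule, which ensures convergence of the residuals but no accelerated rate. Patrinos, Stella and Bemporad \cite{PSB} obtained $\mathcal O(1/k^2)$ for Douglas--Rachford splitting with momentum, and this was transferred to a variant of ADMM in \cite{PJ}. There, one of the two functions is arbitrary, but the other must again be quadratic. For non-quadratic terms, the available guarantees come from changing the method. One may recompute a gradient or a subproblem at the extrapolated point \cite{GMS,Kadkhodaie}, let the penalty vary \cite{CP,TianYuan,Xu}, add a line search \cite{TSP}, keep the momentum below $1/3$ \cite{CCMY}, or add a correction term that accelerates the fixed-point residual \cite{Kim}. To our knowledge, it has remained open whether \eqref{FADMM} itself is accelerated, or even convergent, when neither term is quadratic. The same question was open for the method of \cite{PSB}.

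In the limit of small steps, these schemes follow a version of the equation $\ddot x+\frac\alpha t\dot x+\nabla f(x)=0$ of \cite{SBC}, and the rate $\mathcal O(1/t^2)$ holds for the limit \cite{FRV18,FRV21}. This limit discards the splitting error. It also discards the Hessian-driven damping $\beta\nabla^2f(x)\dot x$ of \cite{APR}, which is implicit in Nesterov's method \cite{SDJS}. Wang and Peypouquet \cite{WP} analyzed this damping through the energy
$$\tfrac12\|\dot x+\beta\nabla f(x)\|^2+\tfrac\omega2\|\dot x\|^2+\theta\big(f(x)-\min f\big),$$
which does not involve a minimizer. Its derivative contains two dissipative terms whose coefficients do not vanish with $\alpha/t$: a multiple of $\|\nabla f(x)\|^2$ and a multiple of $\langle\nabla^2f(x)\dot x,\dot x\rangle$. They use these terms to obtain faster rates under the Polyak--\L ojasiewicz inequality and under strong convexity.

Here we use the same two terms to absorb the splitting error. In \eqref{FADMM}, the vectors $Au_k$ and $Bv_k-b$ are subgradients of the two parts of $-D$, but at different points. The resulting error in the energy balance is a product of increments of these subgradients. Hessian-driven damping dissipates the squared increments of a strongly convex block. The other term dissipates the square of the residual, which is the sum of the two subgradients, and so it takes care of the remaining block. The error is absorbed whenever
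\begin{equation}\label{C}\tag{C}
20\,\tau^2<4\,m_1m_2+(m_1+m_2)\,\tau .
\end{equation}
This holds if $\tau<\frac1{20}(m_1+m_2)$, and also if $\tau<\frac12\sqrt{m_1m_2}$.

The paper has three parts. In Section \ref{S:admm}, we show that \eqref{C} alone gives the rate $\mathcal O(1/k^2)$ for \eqref{FADMM}, together with weak convergence of the multipliers. Neither term has to be quadratic, and one of $m_1,m_2$ may vanish. The rate becomes $\mathcal O(1/k^{2\alpha})$ under an error bound, and linear if one term is smooth and its operator is surjective. Section \ref{S:dr} proves the rate $\mathcal O(1/k^2)$ for accelerated Douglas--Rachford and three-operator splitting, with an arbitrary smooth convex function in place of the quadratic one. Section \ref{S:div} shows that both methods can diverge if the step size exceeds our bounds by a constant factor, and that \eqref{FADMM} can diverge for every $\tau$ if $m_1=m_2=0$. We do not determine the optimal constants.

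\section{Convergence rates I: alternating directions}\label{S:admm}
For a sequence $(w_k)$, let $\Delta w_k=w_k-w_{k-1}$. Along the iterates of \eqref{FADMM}, we set
\begin{gather*}
p_k=A(u_k-u_*),\qquad q_k=B(v_k-v_*),\qquad G_k=p_k+q_k=Au_k+Bv_k-b,\\
e_k=B(v_k-\hat v_k),\qquad \mu_k=\lambda_k+\tau e_k,\qquad \ell_k=D_*-\Lag(u_k,v_k,\lambda_k).
\end{gather*}
Thus $G_k$ is the constraint residual, and $\mu_k$ is the multiplier after the first half-step. We also allow the index $*$, for which $p_*,q_*,G_*,e_*,\ell_*$ vanish and $\mu_*=\lambda_*$.

The optimality conditions of the subproblems read $A^*\mu_j\in\partial\Phi(u_j)$ and $B^*\lambda_j\in\partial\Psi(v_j)$. They also hold for $j=*$. Hence, for all $u$ and $v$,
\begin{equation}\label{sub}
\begin{aligned}
\Phi(u)&\ge\Phi(u_j)+\langle\mu_j,A(u-u_j)\rangle+\tfrac{m_1}2\|A(u-u_j)\|^2,\\
\Psi(v)&\ge\Psi(v_j)+\langle\lambda_j,B(v-v_j)\rangle+\tfrac{m_2}2\|B(v-v_j)\|^2.
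\end{aligned}
\end{equation}

\subsection{General estimates}
We first compare two iterates. The term containing $e_j$ below is the splitting error.

\begin{lemma}\label{L:two}
For all $j,k\in\{1,2,\dots\}\cup\{*\}$, the quantity
\begin{align*}
S_{k,j}:={}&\ell_j-\ell_k+\langle G_k,\lambda_k-\lambda_j\rangle-\tau\langle e_j,p_k-p_j\rangle\\
&-\tfrac{m_1}2\|p_k-p_j\|^2-\tfrac{m_2}2\|q_k-q_j\|^2
\end{align*}
is nonnegative.
\end{lemma}

\begin{proof}
Adding the inequalities \eqref{sub} at $(u,v)=(u_k,v_k)$ yields
$$\Lag(u_k,v_k,\lambda_j)\ge\Lag(u_j,v_j,\lambda_j)+\tau\langle e_j,p_k-p_j\rangle+\tfrac{m_1}2\|p_k-p_j\|^2+\tfrac{m_2}2\|q_k-q_j\|^2 .$$
The left-hand side equals $\Lag(u_k,v_k,\lambda_k)+\langle G_k,\lambda_k-\lambda_j\rangle$.
\end{proof}

Condition \eqref{C} enters through the next lemma.

\begin{lemma}\label{L:abs}
Under \eqref{C}, there are $c>0$ and $\varepsilon\in(0,\frac14)$, depending only on $m_1/\tau$ and $m_2/\tau$, such that
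$$\frac{1-4\varepsilon}{8}|x+y|^2+\frac{m_1}{2\tau}|x|^2+\frac{m_2}{2\tau}|y|^2\ge(c+\varepsilon)|x|^2+\Big(\frac1c+3\varepsilon\Big)|y|^2$$
for every norm $|\cdot|$ induced by an inner product, and all vectors $x,y$.
\end{lemma}

\begin{proof}
Let $X=\frac{m_1}\tau+\frac14$ and $Y=\frac{m_2}\tau+\frac14$. Condition \eqref{C} is equivalent to $\sqrt{XY}>\frac94$. Take $c=\sqrt{X/Y}$. For $\varepsilon=0$, the left-hand side minus the right-hand side is
$$\tfrac12\big(\sqrt{XY}-2\big)\big(c|x|^2+\tfrac1c|y|^2\big)+\tfrac14\langle x,y\rangle\ \ge\ \tfrac12\big(\sqrt{XY}-\tfrac94\big)\big(c|x|^2+\tfrac1c|y|^2\big).$$
The terms containing $\varepsilon$ lower this difference by at most $\varepsilon(2|x|^2+4|y|^2)$. Any small $\varepsilon>0$ therefore works.
\end{proof}

We fix these values of $c$ and $\varepsilon$. For $k\ge2$, define
\begin{align*}
U_k&=\ell_k+\tfrac\tau4\|G_k\|^2+\tau\big(\tfrac1c+2\varepsilon\big)\|\Delta q_k\|^2+\tau\big(\tfrac1{2c}+\varepsilon\big)\|\Delta q_{k-1}\|^2,\\
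E_k&=U_k+\tfrac1{2\tau}\|\hat\lambda_{k+1}-\lambda_k\|^2 .
\end{align*}
Up to scaling, $E_k$ is the discrete energy of \cite[Section 4]{WP}, with $U_k$ in place of the objective gap. For $k\ge3$, its dissipation is measured by
$$\Theta_k=\tau\varepsilon\big(\|G_k\|^2+\|\Delta p_k\|^2+\|\Delta q_k\|^2+\|\Delta q_{k-1}\|^2+\|\Delta q_{k-2}\|^2\big).$$

\begin{proposition}\label{P:energy}
Assume \eqref{C}, and let $\beta_k\in[0,1]$ for all $k$. Then $U_k\ge\tau\varepsilon(\|p_k\|^2+\|q_k\|^2)$ for $k\ge2$, and
\begin{equation}\label{energy}
U_k+\Theta_k+\tfrac1{2\tau}\|\Delta\lambda_k\|^2\le E_{k-1}\qquad\hbox{for }k\ge3 .
\end{equation}
In particular, $E_k\le E_{k-1}-\Theta_k$.
\end{proposition}

\begin{proof}
For $k\ge2$, we have $e_k=\Delta q_k-\beta_{k-1}\Delta q_{k-1}$. Thus, for every $x\in H$,
\begin{equation}\label{young}
|\langle e_k,x\rangle|\le c\|x\|^2+\tfrac1{2c}\big(\|\Delta q_k\|^2+\|\Delta q_{k-1}\|^2\big).
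\end{equation}
Combining $S_{*,k}\ge0$ with \eqref{young} gives
$$U_k\ge\tfrac\tau4\|p_k+q_k\|^2+\big(\tfrac{m_1}2-\tau c\big)\|p_k\|^2+\tfrac{m_2}2\|q_k\|^2,$$
and Lemma \ref{L:abs} yields the first claim.

Next, $\hat\lambda_k-\lambda_{k-1}=\Delta\lambda_k+\tau G_k$, so that
$$\langle G_k,\Delta\lambda_k\rangle=\tfrac1{2\tau}\|\hat\lambda_k-\lambda_{k-1}\|^2-\tfrac1{2\tau}\|\Delta\lambda_k\|^2-\tfrac\tau2\|G_k\|^2 .$$
We insert this in $S_{k,k-1}\ge0$, and bound $\langle e_{k-1},\Delta p_k\rangle$ by \eqref{young}. For $k\ge3$, the definition of $U_k$ then gives
\begin{align*}
U_k+\tfrac1{2\tau}\|\Delta\lambda_k\|^2-E_{k-1}\le{}&-\tfrac\tau4\big(\|G_k\|^2+\|G_{k-1}\|^2\big)-\big(\tfrac{m_1}2-\tau c\big)\|\Delta p_k\|^2\\
&-\big(\tfrac{m_2}2-\tfrac\tau c-2\tau\varepsilon\big)\|\Delta q_k\|^2\\
&-\tau\varepsilon\big(\|\Delta q_{k-1}\|^2+\|\Delta q_{k-2}\|^2\big).
\end{align*}
Since $\Delta G_k=\Delta p_k+\Delta q_k$, we have
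$$\tfrac14\big(\|G_k\|^2+\|G_{k-1}\|^2\big)\ge\varepsilon\|G_k\|^2+\tfrac{1-4\varepsilon}8\|\Delta p_k+\Delta q_k\|^2 .$$
Lemma \ref{L:abs}, with $x=\Delta p_k$ and $y=\Delta q_k$, now proves \eqref{energy}. The last assertion follows from $\|\hat\lambda_{k+1}-\lambda_k\|=\beta_k\|\Delta\lambda_k\|$.
\end{proof}

\subsection{One strongly convex term}
The accelerated rate follows by performing the same absorption with weights of order $t_k^2$.

Suppose that \eqref{tk} holds. Let $(w_k)$ be a sequence extrapolated as in \eqref{FADMM}, that is, $\hat w_1=w_0$ and $\hat w_{k+1}=w_k+\beta_k\Delta w_k$. Put $W_0=w_0$ and $W_k=w_k+(t_k-1)\Delta w_k$. Then $t_k\hat w_k=(t_k-1)w_{k-1}+W_{k-1}$, and so
\begin{equation}\label{W}
W_k-W_{k-1}=t_k(w_k-\hat w_k)\qquad\hbox{for }k\ge1 .
\end{equation}

\begin{theorem}\label{T:main}
Assume \eqref{tk} and \eqref{C}, and let
$$R=\tfrac1\tau\|\lambda_0-\lambda_*\|^2+\tau\|B(v_0-v_*)\|^2 .$$
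There is a constant $C$, depending only on $m_1/\tau$ and $m_2/\tau$, for which the iterates of \eqref{FADMM} satisfy the following.
\begin{enumerate}
\item[(i)] $\tau\sum_{k\ge1}t_k^2\big(\|G_k\|^2+\|e_k\|^2\big)\le CR$, and $\tau\big(\|p_k\|^2+\|q_k\|^2\big)\le CR/t_k^2$ for all $k\ge1$.
\item[(ii)] For all $k\ge1$,
$$D_*-D(\lambda_k)\le\frac{CR}{t_k^2}\quad\hbox{if }m_1>0,\qquad\quad D_*-D(\mu_k)\le\frac{CR}{t_k^2}\quad\hbox{if }m_2>0 .$$
\item[(iii)] If $t_k\to\infty$, then $(\lambda_k)$ converges weakly to a point of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $N\ge1$. Set $\omega_k=t_k^2-t_k$ for $k\le N$, $\omega_{N+1}=0$, and $\sigma_k=t_k^2-\omega_{k+1}$. These numbers are nonnegative, with $\omega_1=0$ and $\sigma_N=t_N^2$. On $H^N$, we use the Hilbert norm
$$|w|^2=\sum_{k=2}^N\omega_k\|\Delta w_k\|^2+\sum_{k=1}^N(t_k+\sigma_k)\|w_k\|^2 .$$
Let $\Lambda_k$ and $Q_k$ be the sequences $W_k$ associated with $(\lambda_k)$ and $(q_k)$. By \eqref{W},
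$$\Lambda_k-\Lambda_{k-1}=-\tau t_kG_k,\qquad Q_k-Q_{k-1}=t_ke_k .$$

We begin with two norm estimates. Write $\Gamma^2=\sum_{k=1}^Nt_k^2\|G_k\|^2$. Since $\|\Delta G_k\|^2\le2\|G_k\|^2+2\|G_{k-1}\|^2$ and $2\omega_k+2\omega_{k+1}+t_k+\sigma_k\le4t_k^2$, we have
\begin{equation}\label{n1}
|p+q|^2=|G|^2\le4\Gamma^2 .
\end{equation}
The Cauchy--Schwarz inequality gives $\|Q_k\|^2\le t_k\|q_k\|^2+\omega_k\|\Delta q_k\|^2$. Hence $\sum_{k=1}^N\|Q_k\|^2\le|q|^2$, and
\begin{equation}\label{n2}
\Big(\sum_{k=1}^Nt_k^2\|e_k\|^2\Big)^{1/2}\le2|q|+\|q_0\| .
\end{equation}

In the manner of \cite{DT}, we now form the nonnegative combination
$$\Sigma=\sum_{k=2}^N\omega_kS_{k,k-1}+\sum_{k=1}^N\big(t_kS_{k,*}+\sigma_kS_{*,k}\big).$$
The coefficient of $\ell_k$ in $\Sigma$ is $\omega_{k+1}-\omega_k-t_k+\sigma_k=0$. Therefore
$$\Sigma=\sum_{k=1}^Nt_k\langle G_k,\Lambda_k-\lambda_*\rangle-\tau\sum_{k=1}^N\langle e_k,\omega_{k+1}\Delta p_{k+1}-\sigma_kp_k\rangle-\frac{m_1}2|p|^2-\frac{m_2}2|q|^2 .$$
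The first sum telescopes to
$$\tfrac1{2\tau}\|\lambda_0-\lambda_*\|^2-\tfrac1{2\tau}\|\Lambda_N-\lambda_*\|^2-\tfrac\tau2\Gamma^2 .$$
For the second one, $\omega_{k+1}+\sigma_k=t_k^2$ implies
$$\|\omega_{k+1}\Delta p_{k+1}-\sigma_kp_k\|^2\le t_k^2\big(\omega_{k+1}\|\Delta p_{k+1}\|^2+\sigma_k\|p_k\|^2\big).$$
By \eqref{n2}, the absolute value of the second sum is thus at most
$$|p|\big(2|q|+\|q_0\|\big)\le\big(c+\tfrac\varepsilon2\big)|p|^2+\tfrac1c|q|^2+\tfrac1{2\varepsilon}\|q_0\|^2 .$$
On the other hand, \eqref{n1} and Lemma \ref{L:abs} give
$$\tfrac\tau2\Gamma^2+\tfrac{m_1}2|p|^2+\tfrac{m_2}2|q|^2\ge2\varepsilon\tau\Gamma^2+\tau(c+\varepsilon)|p|^2+\tau\big(\tfrac1c+3\varepsilon\big)|q|^2 .$$
Collecting these estimates, we arrive at
\begin{equation}\label{master}
\Sigma+\frac1{2\tau}\|\Lambda_N-\lambda_*\|^2+\frac{\varepsilon\tau}2\big(\Gamma^2+|p|^2+|q|^2\big)\le\frac R{2\varepsilon}.
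\end{equation}
Since $|w|^2\ge t_N^2\|w_N\|^2$ and $N$ is arbitrary, (i) follows from \eqref{master} and \eqref{n2}.

For (ii), inequality \eqref{master} gives $t_N^2S_{*,N}\le R/(2\varepsilon)$. Together with (i), this shows that
$$\ell_N=S_{*,N}-\tau\langle e_N,p_N\rangle+\tfrac{m_1}2\|p_N\|^2+\tfrac{m_2}2\|q_N\|^2\le CR/t_N^2 .$$
If $m_1>0$, then \eqref{sub} implies, for all $u,v$,
\begin{align*}
\Lag(u,v,\lambda_N)-\Lag(u_N,v_N,\lambda_N)&\ge\tau\langle e_N,A(u-u_N)\rangle+\tfrac{m_1}2\|A(u-u_N)\|^2\\
&\ge-\tfrac{\tau^2}{2m_1}\|e_N\|^2 .
\end{align*}
Thus $D_*-D(\lambda_N)\le\ell_N+\frac{\tau^2}{2m_1}\|e_N\|^2$. If $m_2>0$, the same argument gives
$$\Lag(u,v,\mu_N)\ge\Lag(u_N,v_N,\mu_N)-\tfrac{\tau^2}{2m_2}\|e_N\|^2,$$
whence $D_*-D(\mu_N)\le\ell_N+\tau\langle e_N,G_N\rangle+\frac{\tau^2}{2m_2}\|e_N\|^2$. In both cases, (i) bounds the remaining terms.

For (iii), we adapt the argument of \cite{JR,BFN}. The identity
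\begin{equation}\label{avg}
\lambda_k=\big(1-\tfrac1{t_k}\big)\lambda_{k-1}+\tfrac1{t_k}\Lambda_k
\end{equation}
and \eqref{master} show that $(\lambda_k)$ is bounded. Condition \eqref{C} forces $m_1+m_2>0$. Moreover, $\mu_k-\lambda_k\to0$ by (i), and $D$ is weakly upper semicontinuous. By (ii), every weak cluster point of $(\lambda_k)$ therefore lies in $S$.

Let $\lambda'$ and $\lambda''$ be two such points. Each forms a saddle point with $(u_*,v_*)$, so \eqref{master} gives $\sum_kt_kS_{k,*}<\infty$ for both choices of $\lambda_*$. The two values of $S_{k,*}$ differ by $\langle G_k,\lambda'-\lambda''\rangle$. Consequently, $\sum_kt_k|\langle G_k,\lambda'-\lambda''\rangle|<\infty$, and $\langle\Lambda_k,\lambda'-\lambda''\rangle$ has a limit. By \eqref{tk}, we have $t_{k+1}\le t_k+1$, so $\sum_k1/t_k=\infty$. In view of \eqref{avg}, the sequence $\langle\lambda_k,\lambda'-\lambda''\rangle$ has the same limit. This forces $\lambda'=\lambda''$.
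\end{proof}

\begin{remark}
Theorem \ref{T:main} applies to total variation denoising, where the regularizer is neither smooth nor strongly convex, and it allows a non-quadratic strongly convex fidelity term. With the parameters of \cite{GOSB}, part (i) also gives $\|G_k\|=o(1/k)$ and $\min_{j\le k}\|G_j\|=\mathcal O(k^{-3/2})$.
\end{remark}

\begin{remark}
The range \eqref{C} does not contain the whole range $\tau^3\le m_1m_2^2$ obtained in \cite{GOSB} for quadratic $\Psi$, but it does so up to a factor $3$. Indeed, if $27\tau^3\le m_1m_2^2$, then $4m_1m_2+m_2\tau\ge4\sqrt{m_1m_2^2\tau}>20\tau^2$. When $m_1/m_2$ tends to $0$ or to $\infty$, condition \eqref{C} allows penalties larger than those of \cite{GOSB} by an unbounded factor.
\end{remark}

\subsection{Error bound}
For \eqref{FADMM}, the role of the Polyak--\L ojasiewicz inequality is played by the following condition: there are $M,r>0$ such that
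\begin{equation}\label{EB}
\dist(\lambda,S)\le M\big(\|Au+Bv-b\|+\|\mu-\lambda\|\big)
\end{equation}
whenever $A^*\mu\in\partial\Phi(u)$, $B^*\lambda\in\partial\Psi(v)$, and the expression in parentheses is at most $r$.

In finite dimension, this holds for all convex piecewise linear-quadratic $\Phi$ and $\Psi$. Indeed, the multifunction that sends $(Au+Bv-b,\mu-\lambda)$ to the corresponding points $\lambda$ then has a graph which is a finite union of polyhedra, and its value at the origin is $S$. Such multifunctions are locally upper Lipschitz at every point \cite{Robinson}.

\begin{theorem}\label{T:EB}
Assume \eqref{C} and \eqref{EB}, and let $\beta_k=\frac{k-1}{k+\alpha-1}$ with $\alpha>0$. The iterates of \eqref{FADMM} satisfy
$$\|A(u_k-u_*)\|^2+\|B(v_k-v_*)\|^2+\dist(\lambda_k,S)^2\le\mathcal O\big(k^{-2\alpha}\big).$$
\end{theorem}

\begin{proof}
Here and in the next proof, $C$ denotes constants that do not depend on $k$. Proposition \ref{P:energy} shows that $\Theta_k\to0$. Since $\|G_k\|^2+\|e_k\|^2\le C\Theta_k$, condition \eqref{EB} gives $\dist(\lambda_k,S)^2\le C\Theta_k$ for all large $k$.

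The value $\ell_k$ does not depend on the choice of $\lambda_*\in S$. Taking for $\lambda_*$ the projection of $\lambda_k$ onto $S$, we deduce from $S_{k,*}\ge0$ that $\ell_k\le\|G_k\|\dist(\lambda_k,S)$. Hence there is $K>0$ such that $U_k\le K\Theta_k$ for all large $k$. For these $k$, inequality \eqref{energy} yields
$$E_k=U_k+\frac{\beta_k^2}{2\tau}\|\Delta\lambda_k\|^2\le\max\Big\{\frac K{K+1},\,\beta_k^2\Big\}E_{k-1}.$$
The maximum is eventually equal to $\beta_k^2$, and $\prod_{j=2}^k\beta_j^2=\mathcal O(k^{-2\alpha})$. The quantity in the statement is at most $C(U_k+\Theta_k)\le CE_{k-1}$, which proves the claim.
\end{proof}

\subsection{Smoothness and linear convergence}
When $D$ is strongly concave, the term $\Theta_k$ controls the velocity as well, and the momentum coefficients no longer matter.

\begin{theorem}\label{T:lin}
Assume \eqref{C}, and let $(\beta_k)$ be any sequence in $[0,1]$. Suppose that $\Phi$ has a Lipschitz gradient and $A$ is surjective, or that $\Psi$ has a Lipschitz gradient and $B$ is surjective. Then there is $\rho\in(0,1)$ such that the iterates of \eqref{FADMM} satisfy
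$$\|A(u_k-u_*)\|^2+\|B(v_k-v_*)\|^2+\|\lambda_k-\lambda_*\|^2\le\mathcal O(\rho^k).$$
\end{theorem}

\begin{proof}
In the second case, cocoercivity of $\nabla\Psi$ gives
$$\|B^*(\lambda_k-\lambda_j)\|^2\le C\langle\lambda_k-\lambda_j,q_k-q_j\rangle .$$
As $B^*$ is bounded below, it follows that $\|\lambda_k-\lambda_j\|\le C\|q_k-q_j\|$. In the first case, we obtain $\|\mu_k-\mu_j\|\le C\|p_k-p_j\|$ in the same way. So, in both cases,
\begin{equation}\label{lip}
\|\lambda_k-\lambda_j\|\le C\big(\|p_k-p_j\|+\|q_k-q_j\|+\|e_k\|+\|e_j\|\big),
\end{equation}
and this includes $j=*$. Taking $j=k-1$ gives $\|\Delta\lambda_k\|^2\le C\Theta_k$ for $k\ge3$.

Now put $\nu_k^2=m_1\|p_k\|^2+m_2\|q_k\|^2$. Since $m_1+m_2>0$ and $p_k+q_k=G_k$, we have $\|p_k\|+\|q_k\|\le\|G_k\|+C\nu_k$. From $S_{k,*}\ge0$ and \eqref{lip} with $j=*$, we get
$$\ell_k\le C\|G_k\|\big(\|G_k\|+\|e_k\|+\nu_k\big)-\tfrac12\nu_k^2\le C\Theta_k .$$
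Hence $E_k\le K\Theta_k$ for some $K>0$, and Proposition \ref{P:energy} gives $E_k\le\frac K{K+1}E_{k-1}$. By \eqref{lip}, the quantity in the statement is at most $C(U_k+\Theta_k)\le CE_{k-1}$.
\end{proof}

\begin{remark}
Assumptions of this type are known to give linear convergence of ADMM without momentum \cite{DengYin}. For the proximal-gradient method with Nesterov's momentum, linear convergence without restart was proved in \cite{LSY,BCL}; see also \cite{WP,LiWang}. The exponent $2\alpha$ of Theorem \ref{T:EB} is the one found for that method in \cite{WP}, whose comparison of dissipation rates we have followed.
\end{remark}

\section{Convergence rates II: Douglas--Rachford splitting}\label{S:dr}
We turn to the minimization of $F=f+h+g$ over $H$. The functions $f$ and $h$ are convex, and their gradients are Lipschitz continuous with constants $L_f$ and $L_h$. The function $g$ is proper, convex and lower semicontinuous. Let $y_*$ be a minimizer of $F$, and $F_*=F(y_*)$. Starting from $\hat x_1=x_0$, consider
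\begin{equation}\label{FDR}\tag{F-DR}
\left\{\begin{array}{rcl}
y_k&=&\prox_{\gamma f}(\hat x_k),\\
z_k&=&\prox_{\gamma g}\big(2y_k-\hat x_k-\gamma\nabla h(y_k)\big),\\
x_k&=&\hat x_k+\theta(z_k-y_k),\\
\hat x_{k+1}&=&x_k+\beta_k(x_k-x_{k-1}),
\end{array}\right.
\end{equation}
with $\gamma>0$ and $\theta\in(0,1]$. For $h=0$, this is the accelerated Douglas--Rachford method of \cite{PSB}. For general $h$, it is the Davis--Yin splitting \cite{DavisYin} with momentum, as considered in \cite{FRV21}. When $\nabla f$ is not affine, extrapolation does not commute with $\prox_{\gamma f}$. The usual duality between ADMM and Douglas--Rachford splitting therefore does not reduce \eqref{FDR} to \eqref{FADMM}.

\subsection{General estimates}
In this section, we use the notation
\begin{gather*}
G_k=\tfrac1\gamma(y_k-z_k),\qquad p_k=\nabla f(y_k),\qquad r_k=\nabla h(y_k),\\
s=\theta\gamma,\qquad\delta=\theta-\gamma(4L_f+L_h).
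\end{gather*}
The definition of the method gives
\begin{equation}\label{rel}
\hat x_k=y_k+\gamma p_k,\qquad x_k=\hat x_k-sG_k,\qquad G_k-p_k-r_k\in\partial g(z_k).
\end{equation}
These relations extend to the index $*$ if we put $z_*=y_*$ and $x_*=\hat x_*=y_*+\gamma\nabla f(y_*)$. Define
\begin{align*}
\ell_k&=f(y_k)+h(y_k)+g(z_k)-\gamma\langle p_k+r_k,G_k\rangle-F_*,\\
\psi_k&=\ell_k+\tfrac\gamma2\big(1-\theta+2\gamma L_f+\gamma L_h\big)\|G_k\|^2 .
\end{align*}
Note that $\psi_*=0$. For $h=0$, the quantity $F_*+\ell_k+\frac\gamma2\|G_k\|^2$ is the Douglas--Rachford envelope of \cite{PSB} at $\hat x_k$.

\begin{proposition}\label{P:dr}
For all $k\ge1$ and $j\in\{1,2,\dots\}\cup\{*\}$, we have $F(z_k)-F_*\le\psi_k$ and
\begin{equation}\label{twodr}
\psi_k\le\psi_j+\langle G_k,x_k-x_j\rangle+\frac{s-\gamma\delta}2\|G_k\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The descent lemma for $f+h$ gives
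$$F(z_k)-F_*\le\ell_k+\tfrac{\gamma^2}2(L_f+L_h)\|G_k\|^2\le\psi_k .$$
By convexity, smoothness and \eqref{rel},
\begin{align*}
f(y_j)&\ge f(y_k)+\langle p_k,y_j-y_k\rangle+\tfrac1{2L_f}\|p_j-p_k\|^2,\\
h(y_j)&\ge h(y_k)+\langle r_k,y_j-y_k\rangle+\tfrac1{2L_h}\|r_j-r_k\|^2,\\
g(z_j)&\ge g(z_k)+\langle G_k-p_k-r_k,\ y_j-y_k-\gamma(G_j-G_k)\rangle .
\end{align*}
If $L_f$ or $L_h$ vanishes, the corresponding gradient is constant and its quadratic term is omitted. We add the three inequalities, and use
$$y_j-y_k=x_j-x_k+s(G_j-G_k)-\gamma(p_j-p_k),$$
to obtain
\begin{align*}
\ell_j\ge{}&\ell_k+\langle G_k,x_j-x_k\rangle-\gamma(1-\theta)\langle G_k,G_j-G_k\rangle\\
&+\Big[\tfrac1{2L_f}\|p_j-p_k\|^2-\gamma\langle p_j-p_k,G_j+G_k\rangle\Big]\\
&+\Big[\tfrac1{2L_h}\|r_j-r_k\|^2-\gamma\langle r_j-r_k,G_j\rangle\Big].
\end{align*}
In each bracket, a Hessian-driven dissipation faces a splitting error. Completing the squares bounds the brackets from below by $-\frac{\gamma^2L_f}2\|G_j+G_k\|^2$ and $-\frac{\gamma^2L_h}2\|G_j\|^2$, respectively. Substituting the definition of $\psi$ and expanding, we find
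$$\psi_j-\psi_k+\langle G_k,x_k-x_j\rangle+\tfrac s2\|G_k\|^2\ge\tfrac\gamma2(1-\theta+\gamma L_f)\|G_j-G_k\|^2+\tfrac{\gamma\delta}2\|G_k\|^2 .$$
The first term on the right is nonnegative, so \eqref{twodr} holds.
\end{proof}

\subsection{One smooth proximal term}

\begin{theorem}\label{T:dr}
Assume \eqref{tk} and $\gamma(4L_f+L_h)\le\theta\le1$. For all $N\ge1$, the iterates of \eqref{FDR} satisfy
$$t_N^2\big(F(z_N)-F_*\big)+\frac{\gamma\delta}2\sum_{k=1}^Nt_k^2\|G_k\|^2\le\frac{\|x_0-x_*\|^2}{2\theta\gamma}.$$
\end{theorem}

\begin{proof}
Let $X_k$ be the sequence $W_k$ associated with $(x_k)$. By \eqref{W}, we have $X_k=X_{k-1}-st_kG_k$. Multiply \eqref{twodr} by $t_k^2-t_k$ for $j=k-1$, and by $t_k$ for $j=*$. The first weight vanishes when $k=1$. Adding the results gives
\begin{align*}
t_k^2\psi_k-(t_k^2-t_k)\psi_{k-1}&\le t_k\langle G_k,X_k-x_*\rangle+\tfrac{s-\gamma\delta}2t_k^2\|G_k\|^2\\
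&=\tfrac1{2s}\big(\|X_{k-1}-x_*\|^2-\|X_k-x_*\|^2\big)-\tfrac{\gamma\delta}2t_k^2\|G_k\|^2 .
\end{align*}
For $k\ge2$, we have $\psi_{k-1}\ge0$ and $t_k^2-t_k\le t_{k-1}^2$. It remains to sum over $k\le N$ and use $F(z_N)-F_*\le\psi_N$.
\end{proof}

\begin{remark}
For $h=0$, $\theta=1$, $\gamma=\frac1{4L_f}$ and $t_k\ge\frac{k+1}2$, we obtain
$$F(z_k)-F_*\le\frac{8L_f\|x_0-x_*\|^2}{(k+1)^2}$$
for every convex $L_f$-smooth $f$. A bound of the same form, inversely proportional to $\theta\gamma$, is proved in \cite{PSB} for quadratic $f$, with $\gamma L_f<1$ and $\theta=\frac{1-\gamma L_f}{1+\gamma L_f}$. With that relaxation, Theorem \ref{T:dr} covers only $\gamma L_f\le(\sqrt{41}-5)/8$. However, the largest value of $\theta\gamma$ in \cite{PSB} is $(3-2\sqrt2)/L_f\approx0.17/L_f$, while ours is $0.25/L_f$. For $f=0$ and $\theta=1$, the theorem reduces to the classical bound for FISTA \cite{BT}.
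\end{remark}

\section{Divergence for large step sizes}\label{S:div}
Poon and Liang \cite{PL} observed that momentum can fail for ADMM because the underlying iteration spirals. We quantify this mechanism to show that the hypotheses of Theorems \ref{T:main} and \ref{T:dr} cannot be removed. Let $\varphi=\frac{1+\sqrt5}2$.

\begin{proposition}\label{P:div}
Let $\beta_k\in[0,1]$ and $\beta_k\to1$.
\begin{enumerate}
\item[(i)] If $\gamma L_f>\varphi$, there is a problem in $\R^2$, with $h=0$, on which \eqref{FDR} with $\theta=1$ gives $\|x_k\|\to\infty$.
\item[(ii)] If $m_1=0$, $m_2\ge0$ and $\tau>\varphi\,m_2$, there is a problem \eqref{P}, with $H=\R^2$, on which \eqref{FADMM} gives $\|(v_k,\lambda_k)\|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $a=\frac{\gamma L_f}{1+\gamma L_f}$ in case (i), and $a=\frac\tau{\tau+m_2}$ in case (ii). In both cases, $\frac{\sqrt5-1}2<a\le1$. Put $P=1/\sqrt5$, and choose $\chi$ with $a\sin^2\chi=P$. Let $V=\R(\cos\chi,\sin\chi)$, and let $\Pi$ be the orthogonal projection onto $V$. Define
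$$J=\operatorname{diag}(1-a,1),\qquad T=\Pi(2J-I)+I-J .$$

For (i), take $f(x)=\frac{L_f}2\langle x,\mathbf e\rangle^2$, with $\mathbf e=(1,0)$, and let $g$ be the indicator function of $V$. Then $\prox_{\gamma f}=J$, and $x_k=T\hat x_k$.

For (ii), let $u,v\in\R$, and take $\Phi=0$, $\Psi(v)=\frac{m_2}2v^2$ and $b=0$. Let $Bv=v\mathbf e$ and $Au=u\mathbf n$, where $\mathbf n$ is a unit normal to $V$. Start with $\langle\lambda_0,\mathbf e\rangle=m_2v_0$. This linear relation holds for every later pair $(v_k,\lambda_k)$ by optimality, and hence for $(\hat v_k,\hat\lambda_k)$. With $x_k=\lambda_k+\tau Bv_k$, we therefore have
$$\hat\lambda_k=J\hat x_k,\qquad\mu_k=\Pi(2J-I)\hat x_k,\qquad x_k=\mu_k+\tau B\hat v_k=T\hat x_k .$$

In both problems the origin is a solution. We show that $\|x_k\|\to\infty$ whenever $x_0\ne0$. A direct computation gives $\det T=P$ and $\operatorname{tr}T=1-a+2P$. Since $0<\operatorname{tr}T<1.28<2\sqrt P$, the eigenvalues $\vartheta,\bar\vartheta$ of $T$ are not real. They satisfy $|\vartheta|^2=P$ and $|1-\vartheta|^2=a-P$.

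Choose $\zeta$ with $\zeta^2=\vartheta$ and $\operatorname{Im}\zeta>0$. Write the coordinate of $x_k$ along the eigenvector for $\vartheta$ as $\zeta^k\eta_k$. Then $\eta_0\ne0$, $\eta_1=\zeta\eta_0$, and
$$\eta_{k+1}=(1+\beta_k)\zeta\eta_k-\beta_k\eta_{k-1}.$$
The ratios $\varrho_k=\eta_k/\eta_{k-1}$ obey $\varrho_{k+1}=(1+\beta_k)\zeta-\beta_k/\varrho_k$. By induction, they are well defined and $\operatorname{Im}\varrho_k\ge\operatorname{Im}\zeta$.

We apply Poincar\'e's theorem \cite[Chapter 8]{Elaydi}: if the coefficients of a linear recurrence converge, and the limiting characteristic roots have distinct moduli, then the ratios of a nonvanishing solution converge to one of these roots. Here the roots solve $\varrho+1/\varrho=2\zeta$, and their moduli differ because $\zeta\notin\R$. So $\varrho_k\to\varrho$ for a root with $\operatorname{Im}\varrho>0$. The identity $(1-|\varrho|^{-2})\operatorname{Im}\varrho=2\operatorname{Im}\zeta$ shows that $|\varrho|>1$. By the parallelogram law,
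$$|\varrho|^2+|\varrho|^{-2}=2|\vartheta|+2|1-\vartheta| .$$
It follows that $|\zeta\varrho|>1$ if and only if $2|\vartheta|+2|1-\vartheta|>|\vartheta|+|\vartheta|^{-1}$. This is equivalent to $4P(a-P)>(1-P)^2$, that is, to $2a+1>\sqrt5$, which holds by assumption. Hence $|\zeta^k\eta_k|\to\infty$.
\end{proof}

\begin{remark}
For $m_1=m_2=0$, Proposition \ref{P:div} gives divergence for every penalty. For $m_1=0<m_2$, the threshold on $\tau/m_2$ below which \eqref{FADMM} is always accelerated lies in $[\frac1{20},\varphi]$. For \eqref{FDR} with $h=0$ and $\theta=1$, the threshold on $\gamma L_f$ lies in $[\frac14,\varphi]$. The exact values remain open.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{APR} H. Attouch, J. Peypouquet and P. Redont, Fast convex optimization via inertial dynamics with Hessian driven damping, J. Differential Equations 261 (2016).

\bibitem{BCL} C. Bao, L. Chen and J. Li, The global R-linear convergence of Nesterov's accelerated gradient method with unknown strongly convex parameter, arXiv preprint, 2023.

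\bibitem{BT} A. Beck and M. Teboulle, A fast iterative shrinkage-thresholding algorithm for linear inverse problems, SIAM J. Imaging Sci. 2 (2009).

\bibitem{BFN} R. I. Bo\c t, J. Fadili and D.-K. Nguyen, The iterates of Nesterov's accelerated algorithm converge in the critical regimes, arXiv:2510.22715, 2025.

\bibitem{CP} A. Chambolle and T. Pock, A first-order primal-dual algorithm for convex problems with applications to imaging, J. Math. Imaging Vision 40 (2011).

\bibitem{CCMY} C. Chen, R. H. Chan, S. Ma and J. Yang, Inertial proximal ADMM for linearly constrained separable convex optimization, SIAM J. Imaging Sci. 8 (2015).

\bibitem{DavisYin} D. Davis and W. Yin, A three-operator splitting scheme and its optimization applications, Set-Valued Var. Anal. 25 (2017).

\bibitem{DengYin} W. Deng and W. Yin, On the global and linear convergence of the generalized alternating direction method of multipliers, J. Sci. Comput. 66 (2016).

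\bibitem{DT} Y. Drori and M. Teboulle, Performance of first-order methods for smooth convex minimization: a novel approach, Math. Program. 145 (2014).

\bibitem{Elaydi} S. Elaydi, An Introduction to Difference Equations, 3rd ed., Springer, 2005.

\bibitem{FRV18} G. Fran\c ca, D. P. Robinson and R. Vidal, ADMM and accelerated ADMM as continuous dynamical systems, Proc. ICML, 2018.

\bibitem{FRV21} G. Fran\c ca, D. P. Robinson and R. Vidal, Gradient flows and proximal splitting methods: a unified view on accelerated and stochastic optimization, Phys. Rev. E 103 (2021).

\bibitem{GMS} D. Goldfarb, S. Ma and K. Scheinberg, Fast alternating linearization methods for minimizing the sum of two convex functions, Math. Program. 141 (2013).

\bibitem{GOSB} T. Goldstein, B. O'Donoghue, S. Setzer and R. Baraniuk, Fast alternating direction optimization methods, SIAM J. Imaging Sci. 7 (2014).

\bibitem{JR} U. Jang and E. K. Ryu, Point convergence of Nesterov's accelerated gradient method: an AI-assisted proof, arXiv:2510.23513, 2025.

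\bibitem{Kadkhodaie} M. Kadkhodaie, K. Christakopoulou, M. Sanjabi and A. Banerjee, Accelerated alternating direction method of multipliers, Proc. ACM SIGKDD, 2015.

\bibitem{Kim} D. Kim, Accelerated proximal point method for maximally monotone operators, Math. Program. 190 (2021).

\bibitem{LSY} B. Li, B. Shi and Y.-X. Yuan, Linear convergence of forward-backward accelerated algorithms without knowledge of the modulus of strong convexity, SIAM J. Optim. 34 (2024).

\bibitem{LiWang} H. Li and X. Wang, Linear convergence of Nesterov's acceleration for all momentum parameter, arXiv:2611.10205, 2026.

\bibitem{Nesterov} Y. Nesterov, A method of solving a convex programming problem with convergence rate $O(1/k^2)$, Soviet Math. Dokl. 27 (1983).

\bibitem{PSB} P. Patrinos, L. Stella and A. Bemporad, Douglas--Rachford splitting: complexity estimates and accelerated variants, Proc. 53rd IEEE Conference on Decision and Control, 2014.

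\bibitem{PJ} I. Pejcic and C. N. Jones, Accelerated ADMM based on accelerated Douglas--Rachford splitting, Proc. European Control Conference, 2016.

\bibitem{PL} C. Poon and J. Liang, Trajectory of alternating direction method of multipliers and adaptive acceleration, Proc. NeurIPS, 2019.

\bibitem{Robinson} S. M. Robinson, Some continuity properties of polyhedral multifunctions, Math. Programming Stud. 14 (1981).

\bibitem{SDJS} B. Shi, S. S. Du, M. I. Jordan and W. J. Su, Understanding the acceleration phenomenon via high-resolution differential equations, Math. Program. 195 (2022).

\bibitem{SBC} W. Su, S. Boyd and E. J. Cand\`es, A differential equation for modeling Nesterov's accelerated gradient method: theory and insights, J. Mach. Learn. Res. 17 (2016).

\bibitem{TSP} A. Themelis, L. Stella and P. Patrinos, Douglas--Rachford splitting and ADMM for nonconvex optimization: accelerated and Newton-type linesearch algorithms, Comput. Optim. Appl. 82 (2022).

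\bibitem{TianYuan} W. Tian and X. Yuan, An alternating direction method of multipliers with a worst-case $O(1/n^2)$ convergence rate, Math. Comp. 88 (2019).

\bibitem{WP} Z. Wang and J. Peypouquet, Fast convex optimization via inertial systems with asymptotically vanishing viscosity and Hessian-driven damping, arXiv preprint, June 2025.

\bibitem{Xu} Y. Xu, Accelerated first-order primal-dual proximal methods for linearly constrained composite convex programming, SIAM J. Optim. 27 (2017).

\end{thebibliography}

\end{document}
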